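\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{construction}[formula]{Construction}
\newtheorem{example}[formula]{Example}
\theoremstyle{remark}
\newtheorem{remark}[formula]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\V{{\mathcal V}}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\ext{{\textstyle\bigwedge}}

\begin{document}

\title[Cusps and hyperbolic links in even dimensions]{The number of cusps of a hyperbolic manifold and hyperbolic links in spheres of even dimension}
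\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hyperbolic manifold $M$ of finite volume and dimension $n=2m$ with toric cusps has at most $(n+1)|\chi(M)|/C_{m-1}$ cusps, where $C_{m-1}$ is the Catalan number. Thus each cusp requires an Euler characteristic of order $2^n/n^{5/2}$. As a corollary, for even $n\geqslant 10$ the sphere $S^n$ contains no link of tori with hyperbolic complement, and in $S^8$ such a link has at most three components. The inequality is sharp for $n=4$. We prove that any hyperbolic link in $S^4$ has at most ten components, and we build a locally flat hyperbolic link of ten tori from a vector-coloring of a right-angled polytope. For cusps with arbitrary sections we obtain a weaker exponential estimate. It implies that for even $n\geqslant 750$ the sphere $S^n$ contains no hyperbolic links at all. No symmetry or arithmeticity is assumed.
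\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Hyperbolic links in the $3$-sphere form a very large class. In dimension $n>3$, where a link is a closed submanifold of codimension two, examples are scarce. The first one, consisting of five tori in $S^4$, is due to D.~Ivan\v{s}i\'{c} \cite{I04}. Further links of tori and Klein bottles in $S^4$ were found in \cite{IRT05}. In \cite{E25} N.Yu.~Erokhovets characterized the hyperbolic links among the branch sets of the hyperelliptic $3$-manifolds of A.D.~Mednykh and A.Yu.~Vesnin. He also gave an $n$-dimensional version of the construction, which produces the Ivan\v{s}i\'{c} link, and asked for new examples with $n\geqslant4$. B.~Martelli \cite{M24} asked for new hyperbolic links of tori in $S^4$, and whether such links exist in $S^5$ or in other simple closed manifolds of dimension $n\geqslant 5$.

For $n\equiv 2\pmod 4$ the sphere is excluded by the sign of the Euler characteristic. For large even $n$ arithmetic complements are excluded by the growth of their volumes (see \cite{B14}). We know of no earlier result that excludes hyperbolic links of tori in $S^n$ for any $n$ divisible by $4$.

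We exclude them for all such $n\geqslant 12$. The reason is a general inequality (Theorem~\ref{thCusp}): if a hyperbolic manifold $M$ of finite volume and dimension $n=2m$ has $c$ cusps, all of them toric, then
\begin{equation}\label{main}
c\leqslant \frac{n+1}{C_{m-1}}\,|\chi(M)|,\qquad\text{where } C_{m-1}=\frac1m\binom{2m-2}{m-1}.
\end{equation}
The first values of the coefficient are as follows.
$$
\begin{array}{c|cccccccc}
n&2&4&6&8&10&12&14&16\\ \hline
(n+1)/C_{m-1}&3&5&7/2&9/5&11/14&13/42&5/44&17/429
\end{array}
$$
Equality is attained for $n=2$ and $n=4$. For $n=6$ there is a manifold with $54$ cusps for which the right-hand side is $56$ (Example~\ref{ex68}). For spheres we obtain the following results.
\begin{itemize}
\item For even $n\geqslant 10$ there are no hyperbolic links of tori in $S^n$. In $S^8$ such a link has at most three components (Theorem~\ref{thS}).
\item The largest number of components of a hyperbolic link in $S^4$ is exactly ten, and it is attained by a link of tori (Theorems~\ref{thS} and~\ref{thTen}).
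\item For even $n\geqslant 750$ there are no hyperbolic links in $S^n$, whatever their components are (Corollary~\ref{corAll}).
\end{itemize}
We do not decide whether $S^8$ contains a hyperbolic link of tori. Our methods give no obstruction in odd dimensions, so the question about $S^5$ remains open.

Earlier estimates for the number of cusps of a real hyperbolic manifold, due to C.~Adams \cite{A88} and R.~Kellerhals \cite{K98}, come from the density of horoball packings. The proof of \eqref{main} uses instead the cohomology with coefficients in $\ext^m\R^{2m,1}$. It vanishes below the middle degree. By duality, the upper half of the cohomology of the cusps extends to $M$, and the Euler characteristic has to be large enough to allow this.

The tools are classical: the Bochner formula of Y.~Matsushima and S.~Murakami \cite{MM63}, and the description of the cohomology of a cusp going back to K.~Nomizu \cite{N54} and B.~Kostant \cite{K61}. The resulting identity is of the same kind as the known formulas for multiplicities of discrete series (see \cite{BM83}). The new point is that for this particular module the contribution of a single cusp exceeds the dimension of the module by an exponential factor. We give a direct elementary proof. The idea of bounding the number of cusps by the dimension of a space of automorphic forms was used for complex hyperbolic manifolds by J.-M.~Hwang \cite{H04}; see \cite{DD14} for a sharp bound for complex surfaces. The last section, on cusps with arbitrary sections, follows the packing approach. There we combine it with an argument of H.~Cohn and Y.~Zhao \cite{CZ14} and with known bounds for spherical codes.

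\section{Basic facts}
\subsection{Cusps and the Gauss--Bonnet formula}
All hyperbolic manifolds below are connected, complete and of finite volume. Such a manifold $M$ is the interior of a compact manifold $\overline M$. Each end of $M$, called a {\it cusp}, has a neighbourhood
$$
(U\times[y_0,\infty))/\Pi\quad\text{with the metric}\quad (|dz|^2+dy^2)/y^2,
$$
where $U=\R^{n-1}$ and $\Pi$ is a discrete cocompact group of isometries acting freely on $U$. The flat manifold $Y=U/\Pi$ is the {\it section} of the cusp. The linear parts of the elements of $\Pi$ form a finite {\it holonomy group} $H$, and $b_1(Y)=\dim U^H$. The cusp is {\it toric} if $H$ is trivial.

For $n=2m$ the Gauss--Bonnet formula (see \cite{KZ01}) reads
\begin{equation}\label{GB}
(-1)^m\chi(M)=2\vol(M)/\vol(S^n).
\end{equation}

\subsection{Hyperbolic links}
\begin{definition}
Let $X$ be a closed connected orientable manifold of dimension $n\geqslant3$. A {\it link} in $X$ is a nonempty closed submanifold $L$ of codimension two that has a tubular neighbourhood (a disk bundle). The link is {\it hyperbolic} if $X\setminus L$ is homeomorphic to a hyperbolic manifold $M$.
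\end{definition}
The components of a hyperbolic link are in bijection with the cusps of $M$. The following facts are well known.

\begin{lemma}\label{lemLink}
For a hyperbolic link we have $\chi(M)=\chi(X)$. The cusp of an orientable component has $b_1(Y)>0$, and the cusp of a torus is toric. If $n=4$, then each holonomy group has order at most two.
\end{lemma}
\begin{proof}
Let $K$ be a component. The boundary of its tubular neighbourhood is a circle bundle over $K$. It is homotopy equivalent to $Y$, since both are sections of the same end. Let $\mu\in\Pi$ be the class of the fibre. If $\mu=1$, then the induced circle bundle over the universal cover of $K$ is contractible. By the Gysin sequence this cover has nonzero cohomology in all even degrees, which is impossible.

Hence $\mu$ has infinite order, and $K$ is aspherical with the virtually abelian fundamental group $\Pi/\langle\mu\rangle$. So a finite cover of $K$ is homotopy equivalent to a torus, $\chi(K)=0$, and $\chi(M)=\chi(X)$.

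If $K$ is orientable, then so is its normal bundle, and $\mu$ is central. Then $\mu$ is a translation fixed by $H$. If $K$ is a torus, then $\Pi$ is nilpotent, so the elements of the finite group $H$ are unipotent and $H$ is trivial. For $n=4$ the surface $K$ is a torus or a Klein bottle, and in the latter case the same argument applies to its orientable double cover.
\end{proof}

\subsection{Manifolds defined by vector-colorings}\label{ssCol}
We use the terminology of \cite[Section 2]{E25}. Let $Q\subset\mathbb L^n$ be a right-angled polytope of finite volume in the hyperbolic space, and let $\mathcal C(Q)$ be the Coxeter group generated by the reflections in its facets. A {\it vector-coloring} $\Lambda$ of rank $r$ assigns to the facets vectors spanning $\Z_2^r$. It defines an epimorphism $\varphi_\Lambda\colon\mathcal C(Q)\to\Z_2^r$ with kernel $\K_\Lambda$. The coloring is {\it linearly independent} if facets with a common point in $\mathbb L^n$ always have independent colors. In this case $N(Q,\Lambda)=\mathbb L^n/\K_\Lambda$ is a hyperbolic manifold consisting of $2^r$ copies of $Q$. It is orientable if some linear function equals $1$ on all the colors.

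\subsection{Double forms}
Let $E$ be a Euclidean space with an orthonormal basis $e_1,\dots,e_d$. We identify $E$ with $E^*$ and put $\D^{k,l}=\ext^kE\otimes\ext^lE$. Denote by $\varepsilon_i,\iota_i$ the exterior and interior multiplications by $e_i$ in the first factor, and by $\varepsilon_i',\iota_i'$ those in the second factor. Operators acting in different factors commute. Define
$$
A=\sum_i\varepsilon_i\varepsilon_i'\colon\D^{k,l}\to\D^{k+1,l+1},\qquad
B=\sum_i\varepsilon_i\iota_i'\colon\D^{k,l}\to\D^{k+1,l-1}.
$$
These are the multiplication by the metric and the Bianchi map (see \cite{K72}).

\begin{lemma}\label{lemAB}
For $\alpha\in\D^{k,l}$ we have
$$
|A\alpha|^2\geqslant(d-k-l)|\alpha|^2,\qquad |B\alpha|^2\geqslant(l-k)|\alpha|^2.
$$
\end{lemma}
\begin{proof}
We use $\iota_i\varepsilon_j=\delta_{ij}-\varepsilon_j\iota_i$ and $\sum_i\varepsilon_i\iota_i=k$, and the same relations in the second factor. They give
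\begin{align*}
A^*A&=\sum_{i,j}(\delta_{ij}-\varepsilon_j\iota_i)(\delta_{ij}-\varepsilon_j'\iota_i')=d-k-l+AA^*,\\
B^*B&=\sum_{i,j}(\delta_{ij}-\varepsilon_j\iota_i)\varepsilon_i'\iota_j'=l-k+BB^*.\qedhere
\end{align*}
\end{proof}

\section{Cohomology below the middle degree}
In this section $M$ is an orientable hyperbolic manifold of dimension $n=2m$.

\subsection{A flat bundle and the Bochner formula}
\begin{construction}[The bundle $\V$]
Realize $\mathbb L^n$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in $\R^{n,1}$. The group $\pi_1(M)$ acts on the space
$$
V=\ext^m\R^{n,1},\qquad \dim V=\binom{2m+1}{m}.
$$
Let $\V$ be the associated flat bundle over $M$. It is isomorphic to its dual, since $V$ has an invariant nondegenerate bilinear form.

At a point $x\in\mathbb L^n$ we have $\R^{n,1}=T_x\oplus\R x$, where $T_x$ is the tangent space. Changing the sign of the form on $\R x$ we obtain a Euclidean metric. This defines a Euclidean metric on $\V$ and an orthogonal decomposition
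\begin{equation}\label{split}
\V_x=\ext^mT_x\ \oplus\ x\wedge\ext^{m-1}T_x.
\end{equation}
Let $\nabla$ be the Levi-Civita connection on the two summands. The derivative in $\R^{n,1}$ of a tangent field $\eta$ along $\xi\in T_x$ equals $\nabla_\xi\eta+\langle\xi,\eta\rangle x$, and the derivative of $x$ equals $\xi$. Hence the flat connection is $\nabla+\rho$, where
$$
\rho(\xi)(\alpha+x\wedge\beta)=\xi\wedge\beta+x\wedge\iota_\xi\alpha .
$$
The operators $\rho(\xi)$ are symmetric, and the tensor $\rho$ is parallel with respect to $\nabla$.
\end{construction}

Denote by $d$ the differential on $\V$-valued forms defined by the flat connection, by $d^*$ its formal adjoint, and by $\|\cdot\|$ the $L^2$-norm.

\begin{lemma}\label{lemBochner}
Any $\V$-valued $k$-form $\omega$ with compact support satisfies
$$
\|d\omega\|^2+\|d^*\omega\|^2\geqslant(m-k)\|\omega\|^2.
$$
\end{lemma}
\begin{proof}
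Take an orthonormal frame $e_i$ and put $\rho_i=\rho(e_i)$. Then $d=d_\nabla+T$ and $d^*=d_\nabla^*+T^*$, where
$$
d_\nabla=\sum\varepsilon_i\nabla_i,\quad d_\nabla^*=-\sum\iota_i\nabla_i,\quad T=\sum\varepsilon_i\rho_i,\quad T^*=\sum\iota_i\rho_i .
$$
Since $\rho$ is parallel,
$$
d_\nabla T^*+T^*d_\nabla=\sum\rho_i\nabla_i=-(d_\nabla^*T+Td_\nabla^*).
$$
So the mixed terms in $dd^*+d^*d$ cancel, and we get the formula of Matsushima and Murakami
$$
\|d\omega\|^2+\|d^*\omega\|^2=\|d_\nabla\omega\|^2+\|d_\nabla^*\omega\|^2+\|T\omega\|^2+\|T^*\omega\|^2.
$$
By \eqref{split} the value of $\omega$ at $x$ is a pair $(\alpha,\beta)\in\D^{k,m}\oplus\D^{k,m-1}$ of double forms on $T_x$, and $T(\alpha,\beta)=(A\beta,B\alpha)$. Since $\dim T_x=2m$, Lemma~\ref{lemAB} gives
$|T\omega|^2\geqslant(m-k+1)|\beta|^2+(m-k)|\alpha|^2$.
\end{proof}

\begin{corollary}\label{corL2}
For $k<m$ any smooth closed square integrable $\V$-valued $k$-form $\omega$ is exact (for $k=0$ this means that $\omega=0$).
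\end{corollary}
\begin{proof}
Complete the space of $k$-forms with compact support in the norm $(\|d\psi\|^2+\|d^*\psi\|^2)^{1/2}$. By Lemma~\ref{lemBochner} the scalar product with $\omega$ is a continuous functional on the completion. The Riesz theorem gives a form $\psi$ such that $dd^*\psi+d^*d\psi=\omega$ and $\eta=d\psi$ is square integrable. By ellipticity $\psi$ is smooth. We have $dd^*\eta=d\omega=0$. Hence for any smooth function $f$ with compact support
$$
\|fd^*\eta\|^2=\bigl(d(f^2d^*\eta),\eta\bigr)=\bigl(2f\,df\wedge d^*\eta,\eta\bigr)\leqslant2\sup|df|\cdot\|fd^*\eta\|\,\|\eta\|.
$$
Since $M$ is complete, we can take $f=1$ on any given compact set with $\sup|df|$ arbitrarily small. Thus $d^*\eta=0$ and $\omega=dd^*\psi$.
\end{proof}

\subsection{Cohomology of a cusp}
\begin{construction}[The complex of invariant forms]
Fix a cusp and write $\R^{n,1}=\R u\oplus U\oplus\R w$. Here $\dim U=2m-1$, the vectors $u$ and $w$ are isotropic and orthogonal to $U$, $\langle u,w\rangle=-1$, and $u$ represents the cusp. The translation by $z\in U$ is $\exp N_z$, where
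$$
N_zw=z,\qquad N_ze=\langle z,e\rangle u\quad(e\in U),\qquad N_zu=0 .
$$
The operators $N_z$ commute, and the group $H\subset O(U)$ fixes $u$ and $w$. The point with coordinates $(z,y)$ is $\exp(N_z)(\frac y2u+\frac1yw)$. We have $V=V_1\oplus V_0\oplus V_{-1}$, where
$$
V_1=w\wedge\ext^{m-1}U,\quad V_0=\ext^mU\oplus w\wedge u\wedge\ext^{m-2}U,\quad V_{-1}=u\wedge\ext^{m-1}U,
$$
and $N_zV_j\subset V_{j-1}$. Put
$$
W^k=\ext^kU\otimes V,\qquad \partial=\sum_i\varepsilon_i\otimes N_{e_i}\colon W^k\to W^{k+1}.
$$
To $\phi\in W^k$ we assign the $V$-valued form $\widetilde\phi=\exp(N_z)\phi$ in the variables $z$. It is invariant under all translations, and $d\widetilde\phi=\widetilde{\partial\phi}$. If $\phi$ is $H$-invariant, then $\widetilde\phi$ descends to the section $Y$ and to the neighbourhood of the cusp.
\end{construction}

\begin{lemma}\label{lemInv}
The map $\phi\mapsto\widetilde\phi$ identifies the cohomology of the complex $((W^*)^H,\partial)$ with $H^*(Y;\V)$. If $\phi\in(\ext^kU\otimes V_j)^H$ and $k+j\leqslant m-1$, then $\widetilde\phi$ is square integrable near the cusp.
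\end{lemma}
\begin{proof}
Let $Y$ be a torus. The translations preserve the filtration $V_{-1}\subset V_{-1}\oplus V_0\subset V$ and act trivially on its successive quotients. For trivial coefficients the cohomology of a torus is given by the constant forms, so the first statement follows from the five lemma. In general $Y$ is the quotient of a torus by $H$, and we pass to $H$-invariants.

In the Euclidean metric at the point $(0,y)$ the subspaces $\R u$, $U$, $\R w$ are orthogonal, $|u|=\sqrt2/y$ and $|w|=y/\sqrt2$. Also $|dz_i|=y$. Thus $|\widetilde\phi|$ is a constant multiple of $y^{k+j}$. The volume form is $y^{-2m}\,dz\,dy$, and $2(k+j)-2m\leqslant-2$.
\end{proof}

In the next lemma and in Section~\ref{secCusp} the double forms are taken on $U$.

\begin{lemma}\label{lemRank}
The differential $\partial$ is injective on $\ext^{m-1}U\otimes V_1$, and it maps $\ext^{m-1}U\otimes V_0$ onto $\ext^mU\otimes V_{-1}$. In particular, there is an isomorphism of $O(U)$-modules
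$$
\partial W^{m-1}\simeq\D^{m-1,m-1}\oplus\D^{m,m-1}.
$$
\end{lemma}
\begin{proof}
For $\beta\in\ext^{m-1}U$ and $\alpha\in\ext^mU$ we have
$$
N_z(w\wedge\beta)=z\wedge\beta+w\wedge u\wedge\iota_z\beta,\qquad N_z\alpha=u\wedge\iota_z\alpha .
$$
So one of the two components of the first map is $A\colon\D^{m-1,m-1}\to\D^{m,m}$. The restriction of the second map to $\ext^{m-1}U\otimes\ext^mU$ is $B\colon\D^{m-1,m}\to\D^{m,m-1}$. Since $\dim U=2m-1$, both are injective by Lemma~\ref{lemAB}. The latter map acts between spaces of equal dimension, so it is surjective. Finally, $\partial$ is zero on $\ext^{m-1}U\otimes V_{-1}$.
\end{proof}

\subsection{Vanishing of the cohomology}
\begin{proposition}\label{propVan}
We have $H^k(M;\V)=0$ for all $k<m$.
\end{proposition}
\begin{proof}
Take a closed $k$-form. By Lemma~\ref{lemInv}, after subtracting an exact form we may assume that near each cusp it equals $\widetilde\phi$ for some $\phi\in(W^k)^H$ with $\partial\phi=0$. Write $\phi=\phi_1+\phi_0+\phi_{-1}$, where $\phi_j\in\ext^kU\otimes V_j$. Each $\phi_j$ is closed. The inequality $k+j\leqslant m-1$ fails only for $k=m-1$ and $j=1$, and in this case $\phi_1=0$ by Lemma~\ref{lemRank}. So our form is square integrable, and it is exact by Corollary~\ref{corL2}.
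\end{proof}

\begin{remark}
For $m=2$ the module $V$ is the Lie algebra $\mathfrak{so}(4,1)$, and the equality $H^1(M;\V)=0$ is the rigidity theorem of H.~Garland and M.S.~Raghunathan \cite{GR70}.
\end{remark}

\section{Estimate for the number of cusps}\label{secCusp}
\subsection{The contribution of a cusp}
\begin{definition}
The {\it weight} of a cusp with section $Y$ is the integer
$$
\Theta(Y)=\sum_{k=0}^{m-1}(-1)^{m-1-k}\dim H^k(Y;\V).
$$
\end{definition}

\begin{proposition}\label{propId}
Let $M$ be an orientable hyperbolic $2m$-manifold with cusp sections $Y_1,\dots,Y_c$. Let $b$ be the dimension of the kernel of the restriction $H^m(\overline M;\V)\to H^m(\partial\overline M;\V)$. Then
$$
\binom{2m+1}{m}|\chi(M)|=b+\sum_{i=1}^c\Theta(Y_i).
$$
\end{proposition}
\begin{proof}
By the Poincar\'e--Lefschetz duality and Proposition~\ref{propVan}, we have $H^k(\overline M,\partial\overline M;\V)=0$ for $k>m$. Hence the restriction to the boundary is bijective in degrees $k>m$ and surjective in degree $m$. The Euler characteristic of $H^*(\overline M;\V)$ equals $\chi(M)\dim V$. Using Proposition~\ref{propVan} once more, we get
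$$
(-1)^m\chi(M)\dim V=b+\sum_{i=1}^c\sum_{k=m}^{2m-1}(-1)^{k-m}\dim H^k(Y_i;\V).
$$
By the Poincar\'e duality on $Y_i$ the inner sum is $\Theta(Y_i)$. The sign of $\chi(M)$ is given by \eqref{GB}.
\end{proof}

\begin{lemma}\label{lemW}
The weights have the following properties.
\begin{enumerate}
\item For a toric cusp $\Theta(Y)=\binom{2m+1}{m}\frac{C_{m-1}}{2m+1}$.
\item If $b_1(Y)>0$, then $\Theta(Y)\geqslant0$.
\item If $m=2$ and all elements of $H$ have order at most two, then $\Theta(Y)=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemInv}
\begin{equation}\label{theta}
\Theta(Y)=\sum_{k=0}^{m-1}(-1)^{m-1-k}\dim(W^k)^H-\rk\bigl(\partial|_{(W^{m-1})^H}\bigr).
\end{equation}

Let $H$ be trivial. We have $\sum_{k=0}^{m-1}(-1)^{m-1-k}\binom{2m-1}{k}=\binom{2m-2}{m-1}$. So Lemma~\ref{lemRank} gives
$$
\Theta(Y)=\binom{2m+1}{m}\binom{2m-2}{m-1}-2\binom{2m-1}{m}^2 .
$$
Since $2\binom{2m-1}{m}=\frac{m+1}{2m+1}\binom{2m+1}{m}$ and $\binom{2m-1}{m}=\frac{2m-1}{m}\binom{2m-2}{m-1}$, we obtain
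$$
\frac{\Theta(Y)}{\dim V}=\binom{2m-2}{m-1}\left(1-\frac{(m+1)(2m-1)}{m(2m+1)}\right)=\frac{C_{m-1}}{2m+1}.
$$
This proves (1).

Let $e\in U$ be an $H$-invariant unit vector. Consider on $(W^*)^H$ the differentials $\partial_s=\partial+s\,\varepsilon_e$, $s\in\R$. We have $\partial_s\iota_e+\iota_e\partial_s=N_e+s$. For $s\ne0$ this operator is invertible, because $N_e$ is nilpotent. So the complex with the differential $\partial_s$ is acyclic, and the alternating sum in \eqref{theta} equals the rank of $\partial_s$ on $(W^{m-1})^H$. For small $s$ this rank is at least the rank of $\partial_0=\partial$. This proves (2).

For $m=2$ formula \eqref{theta} and Lemma~\ref{lemRank} show that $\Theta(Y)$ is the mean value over $H\subset SO(3)$ of the character of $W^1-W^0-\D^{1,1}-\D^{2,1}$. As $SO(3)$-modules $\ext^2U\simeq U$ and $V\simeq 3U\oplus\R$. So on a rotation with trace $\tau$ this character equals
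$$
(\tau-1)(3\tau+1)-2\tau^2=\tau^2-2\tau-1 .
$$
Its value is $2$ both for $\tau=3$ and for $\tau=-1$. This proves (3).
\end{proof}

\begin{theorem}\label{thCusp}
Let $M$ be an orientable hyperbolic manifold of dimension $n=2m$ such that all its cusp sections have positive first Betti number. Then the number $t$ of its toric cusps satisfies
$$
t\leqslant\frac{n+1}{C_{m-1}}\,|\chi(M)| .
$$
\end{theorem}
\begin{proof}
This follows from Proposition~\ref{propId} and items (1) and (2) of Lemma~\ref{lemW}.
\end{proof}

\begin{remark}
If all the cusps are toric, then orientability is not needed, since the orientable double cover has twice as many cusps. This gives \eqref{main}. By the Stirling formula $C_{m-1}/(n+1)\sim2^n/(\sqrt{2\pi}\,n^{5/2})$. For $n=2$ equality holds for the sphere with three punctures.
\end{remark}

\subsection{Hyperbolic links in manifolds of even dimension}
\begin{theorem}\label{thX}
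Let $L$ be a hyperbolic link in a closed orientable manifold $X$ of dimension $n=2m\geqslant4$. Then $(-1)^m\chi(X)>0$, and the following holds.
\begin{enumerate}
\item If all components of $L$ are orientable, then at most $\frac{n+1}{C_{m-1}}|\chi(X)|$ of them are tori.
\item If $n=4$, then $L$ has at most $5\chi(X)$ components, orientable or not.
\end{enumerate}
\end{theorem}
\begin{proof}
The sign is given by Lemma~\ref{lemLink} and \eqref{GB}. Item (1) follows from Lemma~\ref{lemLink} and Theorem~\ref{thCusp}. For $n=4$ each of the $c$ cusps has weight $2$ by Lemmas~\ref{lemLink} and~\ref{lemW}(3). So $2c\leqslant10\chi(X)$ by Proposition~\ref{propId}.
\end{proof}

\begin{theorem}\label{thS}
Let $L$ be a hyperbolic link in $S^n$, where $n\geqslant4$ is even. Then $n$ is divisible by $4$, and the following holds.
\begin{enumerate}
\item If $n=4$, then $L$ has at most ten components.
\item If $n=8$ and $L$ is orientable, then at most three of its components are tori.
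\item If $n\geqslant12$ and $L$ is orientable, then none of its components is a torus.
\end{enumerate}
In particular, if $L$ consists of tori, then $n=4$ or $n=8$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thX} with $\chi(X)=2$. The number $2(2m+1)/C_{m-1}$ equals $18/5$ for $m=4$ and $13/21$ for $m=6$. It decreases for $m\geqslant2$, since $C_m/C_{m-1}=2(2m-1)/(m+1)\geqslant2$.
\end{proof}

\begin{example}
For $m\geqslant8$ we have $(2m+1)(m+1)<C_{m-1}$. Together with the sign condition for $m=7$, this shows that in even dimensions $n\geqslant14$ there are no hyperbolic links of tori in the complex projective space or in a product of two spheres.
\end{example}

\begin{question}
Does $S^8$ contain a hyperbolic link of one, two or three tori?
\end{question}

\section{A hyperbolic link of ten tori in $S^4$}
In this section we show that the estimates are sharp for $n=4$.

\subsection{The polytope and its vector-coloring}
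Let $Q\subset\mathbb L^4$ be the right-angled polytope with five ideal and five finite vertices from \cite{RT00,PV05}. It is dual to the hypersimplex $\Delta(5,2)$, and its volume is $\pi^2/12$. The complement of the Ivan\v{s}i\'{c} link consists of $32$ copies of $Q$, see \cite{M24,E25}. We will glue $32$ copies in another way.

Throughout the section $\{h,i,j,k,l\}=\Z_5$. The facets $F_{ij}$ of $Q$ correspond to the edges of the complete graph $K_5$. Two facets are adjacent if and only if the edges have a common vertex. The finite vertices are $F_{hi}\cap F_{hj}\cap F_{hk}\cap F_{hl}$. The link of the ideal vertex $v_h$ is a cube with three pairs of opposite facets
$$
(F_{ij},F_{kl}),\qquad(F_{ik},F_{jl}),\qquad(F_{il},F_{jk}).
$$
We identify this cube with $[0,1]^3$ and denote by $r_{ij}$ the reflection in $F_{ij}$.

\begin{construction}\label{conTen}
Let $Z\simeq\Z_2^4$ be the space of vectors $x=(x_0,\dots,x_4)\in\Z_2^5$ with zero sum of coordinates. Define a vector-coloring of rank $5$ by
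$$
\Lambda(F_{ij})=(e_i+e_j,1)\in Z\oplus\Z_2 .
$$
\end{construction}

\begin{lemma}\label{lemTen}
The space $M=N(Q,\Lambda)$ is an orientable hyperbolic manifold with $\chi(M)=2$ and ten toric cusps. The stabilizer of $v_h$ in $\K_\Lambda$ is the lattice
$$
R=\{2(a,b,c)\colon a,b,c\in\Z,\ a+b+c\text{ is even}\}.
$$
\end{lemma}
\begin{proof}
The four colors at a finite vertex are independent. At $v_h$ the colors of any two opposite facets have the same sum $f=(e_i+e_j+e_k+e_l,0)$. The vectors $\Lambda(F_{ij})$, $\Lambda(F_{ik})$, $\Lambda(F_{il})$, $f$ form a basis of the hyperplane $x_h=0$. So the coloring is linearly independent, and there are two cusps over each $v_h$.

Any element of the stabilizer of $v_h$ in $\mathcal C(Q)$ is the product of a translation by $2(a,b,c)$ and some of the reflections $r_{ij},r_{ik},r_{il}$. The translation is mapped to $(a+b+c)f$. This gives the lattice $R$. The last coordinate of the colors shows that $M$ is orientable. Its volume is $8\pi^2/3$, so $\chi(M)=2$.
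\end{proof}
Thus, \eqref{main} is an equality for $M$. If $g\in\mathcal C(Q)$ and $x$ is the $Z$-component of $\varphi_\Lambda(g)$, then we denote the cusp of $M$ represented by $gv_h$ by $(h,x_h)$.

\subsection{Short curves in the cusps}
Put
$$
p^{kl}_{ij}=(r_{ik}r_{il})(r_{jk}r_{jl})=(r_{il}r_{jk})(r_{ik}r_{jl}).
$$
The second expression shows that $p^{kl}_{ij}$ is one of the twelve shortest vectors of the lattice $R$ at $v_h$, and that it is parallel to $F_{ij}$ and $F_{kl}$. The factors in the first expression are involutions. From this and the commutation relations we get
\begin{equation}\label{rel}
p^{kl}_{ji}=(p^{kl}_{ij})^{-1},\qquad p^{kl}_{ij}\,p^{kl}_{jh}\,p^{kl}_{hi}=1,\qquad r_{ik}\,p^{kl}_{ij}\,r_{ik}=p^{ij}_{lk}.
\end{equation}
By the last relation, $p^{kl}_{ij}$ and $p^{ij}_{kl}$ are parallel to the two different diagonals of the same square face of the cube.

Let $g\in\mathcal C(Q)$, and let $x$ be the $Z$-component of $\varphi_\Lambda(g)$. Consider the element $gp^{kl}_{ij}g^{-1}$ up to inversion and conjugation in $\K_\Lambda=\pi_1(M)$. The reflections $r_{ij}$ and $r_{kl}$ commute with $p^{kl}_{ij}$, and $r_{ik}r_{il}$ inverts it. The images of these three elements span the subspace $x_h=x_k+x_l=0$ of $Z\oplus\Z_2$. So our class depends only on $s=x_h$ and $q=x_k+x_l$. We denote it by $[h,s;kl,q]$. It is a primitive curve in the section of the cusp $(h,s)$. The relations \eqref{rel} imply two rules.
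\begin{enumerate}
\item[(a)] $[h,s;kl,q]=[h,s;ij,q+s+1]$. Indeed, the passage from $g$ to $gr_{ik}$ adds $1$ to $x_i+x_j=q+s$.
\item[(b)] If $s_h+s_i+s_j=q$, then the classes $[h,s_h;kl,q]$, $[i,s_i;kl,q]$, $[j,s_j;kl,q]$ have representatives whose product is $1$. Indeed, it is enough to conjugate the second relation by any $g$ with $(x_h,x_i,x_j)=(s_h,s_i,s_j)$.
\end{enumerate}

\begin{lemma}\label{lemGen}
The group $\K_\Lambda$ is generated by the stabilizers of the points $gv_h$.
\end{lemma}
\begin{proof}
These stabilizers generate a subgroup $\K\subset\K_\Lambda$ which is normal in $\mathcal C(Q)$. It contains all the elements $(r_{ij}r_{kl})^2$, so $\mathcal C(Q)/\K$ is abelian. It also contains all $p^{kl}_{ij}$. So $\mathcal C(Q)/\K$ is a quotient of the space $\Z_2^{10}$ of $1$-chains of $K_5$ in which all $4$-cycles vanish. The space of cycles has dimension $6$ and is spanned by triangles. The sum of two triangles with a common edge is a $4$-cycle, so all triangles are congruent modulo $4$-cycles. Thus the $4$-cycles span a space of dimension at least $5$, the index of $\K$ is at most $32$, and $\K=\K_\Lambda$.
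\end{proof}

\subsection{The Dehn filling}
\begin{theorem}\label{thTen}
The manifold $N(Q,\Lambda)$ from Construction~\ref{conTen} is homeomorphic to the complement of a locally flat link of ten tori in $S^4$.
\end{theorem}
\begin{proof}
For each $h\in\Z_5$ and $s\in\Z_2$ attach $T^2\times D^2$ to the boundary component $(h,s)$ of $\overline M$ so that the curve $[h,s;kl,0]$ with $k=h+1$, $l=h+2$ bounds a disk. We obtain a closed smooth manifold $X$ with $\chi(X)=2$. The ten core tori form a link with complement $M$. Let us prove that $X$ is simply connected.

Call a class {\it trivial} if it vanishes in $\pi_1(X)$. The set of trivial classes is invariant under the shift $h\mapsto h+1$ of all the indices. Put
$$
a^s_q=[0,s;12,q],\qquad b^s_q=[0,s;23,q].
$$
By construction $a^0_0$ and $a^1_0$ are trivial. The class $[1,s;23,q]$ is a shift of $a^s_q$. The class $[4,s;23,q]$ is a shift of $[0,s;34,q]$, which equals $a^s_{q+s+1}$ by rule (a). Now rule (b) for $kl=23$ shows that if two terms of the triple
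$$
\bigl(b^{s_0}_q,\ a^{s_1}_q,\ a^{s_4}_{q+s_4+1}\bigr),\qquad q=s_0+s_1+s_4,
$$
are trivial, then so is the third. We apply this four times.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
(s_0,s_1,s_4)&\text{triple}&\text{new trivial class}\\ \hline
(0,1,1)&(b^0_0,\,a^1_0,\,a^1_0)&b^0_0\\
(0,0,0)&(b^0_0,\,a^0_0,\,a^0_1)&a^0_1\\
(1,0,1)&(b^1_0,\,a^0_0,\,a^1_0)&b^1_0\\
(1,0,0)&(b^1_1,\,a^0_1,\,a^0_0)&b^1_1
\end{array}
$$
Thus $a^0_0,a^0_1,b^0_0$ are trivial in the cusp $(0,0)$, and $b^1_0,b^1_1,a^1_0$ are trivial in the cusp $(0,1)$. In both cases the three curves are parallel to the two diagonals of one face of the cube and to a diagonal of an adjacent face. Up to a symmetry of the cube and signs they are $(2,2,0)$, $(2,-2,0)$, $(2,0,2)$, and these vectors form a basis of $R$. Applying the shifts we see that all ten cusp subgroups vanish in $\pi_1(X)$. By Lemma~\ref{lemGen} the manifold $X$ is simply connected.

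Since $\chi(X)=2$, it is a homotopy $4$-sphere. By the theorem of M.~Freedman \cite{F82} it is homeomorphic to $S^4$.
\end{proof}

\begin{remark}
The link is smooth in $X$. We have not checked that $X$ is diffeomorphic to the standard sphere.
\end{remark}

\begin{example}\label{ex68}
The polytope $Q$ belongs to a series of right-angled polytopes $Q^n\subset\mathbb L^n$, $3\leqslant n\leqslant 8$, see \cite{PV05,ERT12,IMM24}. The unit normals to the facets of $Q^n$ generate the lattice $\Z^{n,1}$. At an ideal vertex the normals to any two opposite facets have the same sum, which is a primitive isotropic vector. Color each facet by its normal modulo $2$. Orthonormal vectors remain independent modulo $2$, so this coloring of rank $n+1$ is linearly independent. As in Lemma~\ref{lemTen}, there are two toric cusps over each ideal vertex.

The polytopes $Q^6$ and $Q^8$ have $27$ and $2160$ ideal vertices, and their orbifold Euler characteristics are $-1/8$ and $17/2$. For $n=6$ we obtain $\chi=-16$ and $54$ cusps, while \eqref{main} allows $56$. For $n=8$ we obtain $\chi=4352$ and $4320$ cusps, which is more than half of the bound.
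\end{example}

\section{Hyperbolic links with arbitrary components}
If the holonomy group of a cusp is large, then its weight may be small, and Proposition~\ref{propId} is of little use. Here we treat all cusps at once, at the cost of a smaller exponent.

Denote by $\kappa_n$ the {\it kissing number}, that is the largest number of unit vectors in $\R^n$ with pairwise angles at least $\pi/3$. We use two known estimates. First, $\kappa_n\leqslant2^{0.402n}$ for all large $n$ \cite{KL78}. Second, if the largest zero $t_k$ of the orthogonal polynomial of degree $k$ for the weight $(1-t^2)^{(n-1)/2}$ on $[-1,1]$ is at least $1/2$, then the Levenshtein bound \cite{L98} gives
\begin{equation}\label{Lev}
\kappa_n\leqslant2\binom{n+k-1}{k}.
\end{equation}

\begin{theorem}\label{thKiss}
Any hyperbolic manifold $M$ of dimension $n\geqslant3$ with $c\geqslant1$ cusps satisfies
$$
\frac{2\vol(M)}{\vol(S^n)}\geqslant\frac{2^{n-1}\,c}{\pi(n-1)\,\kappa_{n-1}\,\kappa_n}.
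$$
The right-hand side is at least $2^{0.19n}c$ for all large $n$, and it is greater than $2$ for all $n\geqslant750$.
\end{theorem}
\begin{proof}
Take disjoint embedded horoball neighbourhoods of the cusps, all of the same volume $\nu$, and increase $\nu$ until the first tangency. In $\mathbb L^n$ we obtain a packing of horoballs, two of which are tangent. We may assume that one of these two is $\{y\geqslant1\}$, with stabilizer $\Pi$. Then the other has Euclidean diameter $1$. The group $\Pi$ acts freely on $U$, and the orbit of the base point of the second horoball consists of points at mutual distances at least $1$.

If two such points are within distance $1$ of a third point $z\in U$, then they are seen from $z$ at an angle at least $\pi/3$. So almost every $z$ lies in at most $\kappa_{n-1}$ of the unit balls centred at the orbit. Denote by $\beta$ the volume of the unit ball in $U$. Integrating over $U/\Pi$ we get
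$$
\nu=\frac{\vol(U/\Pi)}{n-1}\geqslant\frac{\beta}{(n-1)\kappa_{n-1}} .
$$

Write the horoballs of the packing as $\{x\colon|\langle x,u\rangle|\leqslant1\}$, where the vectors $u$ are isotropic and future directed. Two of them have disjoint interiors if and only if $|\langle u,u'\rangle|\geqslant2$. Consider the larger horoballs $\{|\langle x,u\rangle|\leqslant2\}$. Each of them has volume $2^{n-1}\nu$ modulo its stabilizer. If $x$ lies in two larger horoballs, then $u=a(x+\xi)$ and $u'=a'(x+\xi')$, where $\xi,\xi'\in T_x$ are unit vectors and $0<a,a'\leqslant2$. Hence
$$
2\leqslant aa'(1-\langle\xi,\xi'\rangle)\leqslant4(1-\langle\xi,\xi'\rangle),
$$
and the angle between $\xi$ and $\xi'$ is at least $\pi/3$. So $x$ lies in at most $\kappa_n$ larger horoballs. Integrating over $M$ we get $2^{n-1}\nu c\leqslant\kappa_n\vol(M)$. Since $\vol(S^n)=2\pi\beta$, the inequality is proved. Its asymptotic form follows from the first estimate for $\kappa_n$.

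Now let $n\geqslant750$ and $k=\lceil0.085n\rceil+10$. Then $k\leqslant n/10$. By the three-term recurrence, $t_k$ is the largest eigenvalue of the symmetric tridiagonal $k\times k$ matrix with zero diagonal and positive off-diagonal entries $a_1,\dots,a_{k-1}$, where
$$
4a_j^2=\frac{4j(j+n-1)}{(n+2j)(n+2j-2)}\geqslant1-\frac{n^2}{(n+2j)^2}.
$$
For $j\geqslant k-10$ we have $4a_j^2\geqslant1-1.17^{-2}>0.269$. Compare the last $11\times11$ principal submatrix with the adjacency matrix of a path on $11$ vertices, whose largest eigenvalue is $2\cos(\pi/12)$. We get $t_k^2>0.269\cos^2(\pi/12)>1/4$, so \eqref{Lev} applies. Since $\binom{n+k}{k}(1/11)^k(10/11)^n\leqslant1$, it gives
$$
\kappa_{n-1}\leqslant\kappa_n\leqslant2\,(1.1\cdot11^{1/10})^n<2\cdot1.4^n .
$$
Thus the right-hand side in the theorem is greater than $1.02^n/(8\pi n)$. This number exceeds $100$ for $n\geqslant750$.
\end{proof}

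\begin{corollary}\label{corAll}
For even $n\geqslant750$ the sphere $S^n$ contains no hyperbolic links. For all large even $n$, a closed orientable $n$-manifold $X$ containing a hyperbolic link with $c$ components has $|\chi(X)|\geqslant2^{0.19n}c$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemLink} and \eqref{GB}, the left-hand side in Theorem~\ref{thKiss} for the complement of the link equals $|\chi(X)|$.
\end{proof}

\begin{problem}
To decide whether a sphere of odd dimension $n\geqslant5$ can contain a hyperbolic link.
\end{problem}

\begin{thebibliography}{IMM24}
\bibitem[A88]{A88} C.~Adams, {\it Volumes of $N$-cusped hyperbolic $3$-manifolds}, J. London Math. Soc. (2) 38 (1988).
\bibitem[BM83]{BM83} D.~Barbasch, H.~Moscovici, {\it $L^2$-index and the Selberg trace formula}, J. Funct. Anal. 53 (1983).
\bibitem[B14]{B14} M.~Belolipetsky, {\it Hyperbolic orbifolds of small volume}, arXiv:1402.5394.
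\bibitem[CZ14]{CZ14} H.~Cohn, Y.~Zhao, {\it Sphere packing bounds via spherical codes}, Duke Math. J. 163 (2014), arXiv:1212.5966.
\bibitem[DD14]{DD14} G.~Di Cerbo, L.F.~Di Cerbo, {\it A sharp cusp count for complex hyperbolic surfaces and related results}, Arch. Math. 103 (2014).
\bibitem[E25]{E25} N.Yu.~Erokhovets, {\it Hyperbolic links associated to Hamiltonian subgraphs in simple $3$-polytopes}, arXiv:2512.03017.
\bibitem[ERT12]{ERT12} B.~Everitt, J.G.~Ratcliffe, S.T.~Tschantz, {\it Right-angled Coxeter polytopes, hyperbolic six-manifolds, and a problem of Siegel}, Math. Ann. 354 (2012).
\bibitem[F82]{F82} M.H.~Freedman, {\it The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).
\bibitem[GR70]{GR70} H.~Garland, M.S.~Raghunathan, {\it Fundamental domains for lattices in ($\R$-)rank $1$ semisimple Lie groups}, Ann. of Math. 92 (1970).
\bibitem[H04]{H04} J.-M.~Hwang, {\it On the volumes of complex hyperbolic manifolds with cusps}, Internat. J. Math. 15 (2004).
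\bibitem[IMM24]{IMM24} G.~Italiano, B.~Martelli, M.~Migliorini, {\it Hyperbolic manifolds that fibre algebraically up to dimension $8$}, J. Inst. Math. Jussieu 23 (2024).
\bibitem[I04]{I04} D.~Ivan\v{s}i\'{c}, {\it Hyperbolic structure on a complement of tori in the $4$-sphere}, Adv. Geom. 4 (2004), 119--139.
\bibitem[IRT05]{IRT05} D.~Ivan\v{s}i\'{c}, J.G.~Ratcliffe, S.T.~Tschantz, {\it Complements of tori and Klein bottles in the $4$-sphere that have hyperbolic structure}, Algebr. Geom. Topol. 5 (2005), 999--1026.
\bibitem[KL78]{KL78} G.A.~Kabatiansky, V.I.~Levenshtein, {\it Bounds for packings on the sphere and in space}, Problemy Peredachi Informatsii 14 (1978), 3--25.
\bibitem[K98]{K98} R.~Kellerhals, {\it Volumes of cusped hyperbolic manifolds}, Topology 37 (1998).
\bibitem[KZ01]{KZ01} R.~Kellerhals, T.~Zehrt, {\it The Gauss--Bonnet formula for hyperbolic manifolds of finite volume}, Geom. Dedicata 84 (2001).
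\bibitem[K61]{K61} B.~Kostant, {\it Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
\bibitem[K72]{K72} R.S.~Kulkarni, {\it On the Bianchi identities}, Math. Ann. 199 (1972).
\bibitem[L98]{L98} V.I.~Levenshtein, {\it Universal bounds for codes and designs}, in: Handbook of Coding Theory, Vol.~I, North-Holland, 1998.
\bibitem[M24]{M24} B.~Martelli, {\it Five tori in $S^4$}, arXiv:2401.03460.
\bibitem[MM63]{MM63} Y.~Matsushima, S.~Murakami, {\it On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of Math. 78 (1963).
\bibitem[N54]{N54} K.~Nomizu, {\it On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954).
\bibitem[PV05]{PV05} L.~Potyagailo, E.~Vinberg, {\it On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. 80 (2005).
\bibitem[RT00]{RT00} J.G.~Ratcliffe, S.T.~Tschantz, {\it The volume spectrum of hyperbolic $4$-manifolds}, Experiment. Math. 9 (2000).
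\end{thebibliography}

\end{document}
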